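\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\newtheorem*{ThmF}{Theorem F}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bn}{\mathbf{B}^{n}}
\newcommand{\Sn}{\mathbf{S}^{n-1}}
\newcommand{\Hp}{\mathbb{H}^{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zm}{\widehat{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

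\title[A Riesz theorem for all quasiregular mappings in space]
{A Riesz conjugate functions theorem for all quasiregular mappings in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C65; Secondary 30H10, 35J92, 60G42}
\keywords{Riesz type theorem, quasiregular mapping, Sobolev boundary values,
Hardy type space}

\begin{abstract}
Riesz's theorem on conjugate functions has been extended to quasiregular
mappings under additional assumptions, such as harmonicity or injectivity.
We show that in dimensions $n\geq3$ its differentiated form needs no additional
assumption. First, for every $K$-quasiregular mapping of the unit ball and every
$q$ near $n-1$, we bound the $L^q$ norm of the whole derivative on a sphere by
the $L^q$ norm of the tangential gradient of a single coordinate function. The
estimate has a version on the boundary, which gives a theorem of F.~and M.~Riesz
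type: Sobolev regularity of one boundary coordinate forces the whole boundary
mapping to be absolutely continuous. Second, we show that $n-1$ is the only
exponent admissible for all $K$, and that in the plane the inequality fails for
every $K>1$ and $q>1$. Finally, we prove that two coordinate functions control
the mapping in a much wider range. In particular, a quasiconformal mapping with
two coordinates in $\Hp$ belongs to $\Hp$ for every $p>0$, so the threshold in
the Astala--Koskela problem concerns at most one direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main results}\label{sec1}

Let $B(x,r)$ be the open ball in $\R^n$ with center $x$ and radius $r$. Put
$\Bn=B(0,1)$, $\Sn=\partial\Bn$ and $\D=\mathbf{B}^2$. We write $\sigma$ for the
normalized surface measure on $\Sn$, and $\fint$ for an integral average. The
symbol $\nabla_T$ denotes the gradient along the spheres $|x|=r$. The trace of a
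Sobolev mapping $f$ is denoted by $f^*$.

\subsection{Hardy type spaces}
For $0<p<\infty$ and a measurable function $g$ on $\Bn$ with values in a
Euclidean space, set
$$M_p(r,g)=\Big(\int_{\Sn}|g(r\zeta)|^p\,d\sigma(\zeta)\Big)^{1/p}.$$
We say that $g\in\Hp$ if $\sup_{0<r<1}M_p(r,g)<\infty$. The model for all
results below is the following theorem of M.~Riesz \cite{Rie}.

\begin{ThmA}
Let $1<p<\infty$. If $f=u+iv$ is analytic in $\D$ and $v(0)=0$, then
$M_p(r,f)\leq C(p)M_p(r,u)$ for $0<r<1$.
\end{ThmA}

\subsection{Quasiregular and quasiconformal mappings}
A continuous mapping $f=(f_1,\dots,f_n)\in W^{1,n}_{\rm loc}(\Omega,\R^n)$ on a
domain $\Omega\subset\R^n$ is \emph{$K$-quasiregular} if
$$|Df|^n\leq KJ_f\quad\text{a.e. in }\Omega,$$
where $|Df|$ is the operator norm and $J_f=\det Df$. If it is also injective,
it is \emph{$K$-quasiconformal}. The definition implies that, almost everywhere,
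\begin{equation}\label{eq-dist}
|Df|\leq K|\nabla f_1|\quad\text{and}\quad |Df|\leq K|Df\,e|
\ \text{ for all unit vectors }e.
\end{equation}

Astala and Koskela \cite{AK} asked whether Theorem A has a quasiconformal
analog. Liu and Zhu \cite{LZ} studied the problem for harmonic mappings, and
Chen, Huang, Wang and Xiao extended their work as follows.

\begin{ThmB}{\rm(\cite{CHWX})}
Let $n\geq2$ and $1<p<\infty$, and let $f$ be a quasiregular mapping of $\Bn$
whose coordinates are all harmonic, or all invariant harmonic. If $f_1\in\Hp$,
then $f\in\Hp$.
\end{ThmB}

The original problem was recently solved by Chen, Chen, Huang, Li and Wang.

\begin{ThmC}{\rm(\cite[Theorem 1.1]{CCHLW})}
Let $n\geq2$, and let $f$ be $K$-quasiconformal in $\Bn$. If $f_1\in\Hp$ for
some $p>(n-1)K$, then $f\in\Hp$. This fails for $p=(n-1)K$.
\end{ThmC}

For related results under conditions on the growth and the multiplicity of $f$,
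see \cite{AC,AG}. Some condition of this kind cannot be avoided, as one sees
already in the plane. By Beurling and Ahlfors \cite{BA}, for every $K>1$ there
is a $K$-quasiconformal self-mapping $\psi$ of $\D$ which sends a subset of
$\partial\D$ of full measure onto a null set. Take an analytic $h$ with
${\rm Re}\,h>1$ which tends to infinity at every point of that null set. Then
$i\log(h\circ\psi)$ is $K$-quasiregular and has bounded real part, but it lies
in no $\Hp$. In \cite[Questions 1.1 and 1.2]{CHWX} it is asked which mappings
in higher dimensions, and in particular which quasiregular mappings, satisfy a
Riesz type theorem. We consider the strongest form of this problem.

\begin{Ques}\label{Q1}
Is there a form of Theorem A which holds for every quasiregular mapping, with
no assumption of harmonicity, smoothness or bounded multiplicity?
\end{Ques}

\subsection{The Riesz inequality for the derivative}
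If $f=u+iv$ is analytic, then ${\rm Re}\,(izf')=\partial_\theta u$. Hence
Theorem A is equivalent to the inequality
$$M_q(r,f')\leq C(q)M_q(r,\nabla_Tu),\qquad 1<q<\infty.$$
Our first result shows that, in this form, the answer to Question \ref{Q1} is
affirmative in space.

\begin{Thm}\label{thm-1}
Let $n\geq3$ and $K\geq1$. There are constants $\varepsilon=\varepsilon(n,K)>0$
and $C=C(n,K)$ such that every $K$-quasiregular mapping $f$ of $\Bn$ satisfies
\begin{equation}\label{eq-main}
M_q(r,Df)\leq C\,M_q(r,\nabla_Tf_1)\quad\text{for a.e. }r\in(0,1)
\end{equation}
whenever $|q-(n-1)|\leq\varepsilon$.
\end{Thm}

There is no pointwise inequality behind \eqref{eq-main}, since only the
tangential part of $\nabla f_1$ occurs on the right. For instance, $f_1$ may be
constant on a large part of the sphere.

\subsection{Boundary values}
We deduce Theorem \ref{thm-1} from an estimate on the boundary. For
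$\zeta\in\Sn$, put $\Gamma(\zeta)=\{x\in\Bn:|x-\zeta|\leq3(1-|x|)\}$ and
$$\mathcal{N}f(\zeta)=\sup_{x\in\Gamma(\zeta)}
\Big(\fint_{B(x,(1-|x|)/2)}|Df|^n\Big)^{1/n}.$$
This is the non-tangential maximal function of the averaged derivative. By
\eqref{eq-dist}, if $f_1\in W^{1,n}(\Bn)$, then $f\in W^{1,n}(\Bn,\R^n)$, so
$f^*$ is defined.

\begin{Thm}\label{thm-2}
Let $n\geq3$ and $K\geq1$. There are constants $\varepsilon=\varepsilon(n,K)>0$
and $C=C(n,K)$ with the following property. Let $f$ be a $K$-quasiregular
mapping of $\Bn$ with $f_1\in W^{1,n}(\Bn)$, and let
$|q-(n-1)|\leq\varepsilon$. If $f_1^*\in W^{1,q}(\Sn)$, then
$f^*\in W^{1,q}(\Sn,\R^n)$ and
\begin{equation}\label{eq-bdry}
\|\mathcal{N}f\|_{L^q(\Sn)}+\|\nabla_Tf^*\|_{L^q(\Sn)}
\leq C\|\nabla_Tf_1^*\|_{L^q(\Sn)}.
\end{equation}
\end{Thm}

The assumption $f_1\in W^{1,n}(\Bn)$ excludes examples such as a M\"obius
mapping onto the half-space $\{y_1>0\}$. For $q\geq n-1$ it can be replaced by
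continuity, which leads to a theorem of F.~and M.~Riesz type.

\begin{Cor}\label{cor-1}
Let $n\geq3$, and let $f$ be $K$-quasiregular in $\Bn$. Suppose that $f_1$ is
continuous on $\overline{\Bn}$, with boundary values $u\in W^{1,q}(\Sn)$ for
some $q\geq n-1$. Then $f\in W^{1,n}(\Bn,\R^n)$, $f^*\in W^{1,n-1}(\Sn,\R^n)$
and
$$\int_{\Sn}|\nabla_Tf^*|^{n-1}\,d\sigma
\leq C(n,K)\int_{\Sn}|\nabla_Tu|^{n-1}\,d\sigma.$$
If $q>n-1$, then $f^*$ is H\"older continuous, it maps null sets to sets of
$\mathcal{H}^{n-1}$-measure zero, and
$\mathcal{H}^{n-1}(f^*(\Sn))\leq C(n,K)\int_{\Sn}|\nabla_Tu|^{n-1}\,d\sigma$.
\end{Cor}

\begin{Rem}
$(i)$ Astala, Bonk and Heinonen \cite{ABH} characterized the quasiconformal
mappings whose boundary values have a derivative in $L^{n-1}$; see also
\cite{He} for the problem of boundary absolute continuity. Theorem \ref{thm-2}
shows that, for mappings of finite energy, this property is decided by one
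coordinate. It also allows arbitrary branching and multiplicity.

$(ii)$ A quasiconformal self-mapping of a half-space in $\R^n$, $n\geq3$, has
quasiconformal, hence Sobolev, boundary values (see \cite{GV}). Theorem
\ref{thm-2} can be viewed as an inhomogeneous version of this classical fact.

$(iii)$ The function $f_1$ solves an elliptic equation of $n$-Laplace type with
merely measurable coefficients, and \eqref{eq-bdry} is the estimate of the $L^q$
regularity problem \cite{KP} for this solution. For general equations with
measurable coefficients that estimate is false, even in the linear case
\cite{CFK,KP}.
\end{Rem}

\subsection{The exponent and the dimension}
Both the exponent $n-1$ and the condition $n\geq3$ are dictated by the problem.

\begin{Pro}\label{pro-1}
\begin{enumerate}
\item[{\rm(1)}] Let $n\geq3$, $q\geq1$ and $q\neq n-1$. For some $K$, the
inequality \eqref{eq-main} fails for $K$-quasiconformal mappings, whatever the
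constant $C$. If $q\geq(n-1)/2$, this happens for all $K\geq q/|q-n+1|$.
\item[{\rm(2)}] For $n=2$, the inequality \eqref{eq-main} fails for
$K$-quasiconformal mappings for every $K>1$ and every $q>1$.
\end{enumerate}
\end{Pro}

We do not determine the exact range of $q$ for a fixed $K$, and our
$\varepsilon$ is not explicit. For $n=3$, the necessary condition in (1) is
$2K/(K+1)<q<2K/(K-1)$, which is the critical interval for planar Beltrami
operators \cite{AIS}. We do not know whether it is sufficient.

\subsection{Two coordinate functions}
Our last result shows that a second coordinate removes the upper bound on $q$ in
Theorem \ref{thm-2}, as well as the lower bound on $p$ in Theorem C.

\begin{Thm}\label{thm-3}
Let $n\geq3$.
\begin{enumerate}
\item[{\rm(1)}] Let $f$ be $K$-quasiregular in $\Bn$ with $f_1\in W^{1,n}(\Bn)$,
and let $n-1\leq q\leq\infty$. If $f_1^*,f_2^*\in W^{1,q}(\Sn)$, then
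$f^*\in W^{1,q}(\Sn,\R^n)$ and
$$\|\mathcal{N}f\|_{L^q}+\|\nabla_Tf^*\|_{L^q}
\leq C(n,K)\big(\|\nabla_Tf_1^*\|_{L^q}+\|\nabla_Tf_2^*\|_{L^q}\big).$$
In particular, $f^*$ is Lipschitz if two of its coordinates are.
\item[{\rm(2)}] Let $f$ be quasiconformal in $\Bn$, and let $0<p<\infty$. If
$f_1,f_2\in\Hp$, then $f\in\Hp$.
\end{enumerate}
\end{Thm}

By (2) and a rotation, the subspace $\{e\in\R^n:\langle f,e\rangle\in\Hp\}$ has
dimension $0$, $1$ or $n$. Thus, for every quasiconformal $f$ and every $p>0$,
the conclusion of Theorem C holds in all directions $\pm e$ but at most one.

Let us describe the proof of Theorem \ref{thm-2}. At a scale where $Df$ is much
larger than $\nabla_Tf_1^*$, the mapping is close to one that can be reflected
in the boundary. Compactness arguments of this type are familiar (cf.\
\cite{CP}), but here the errors made at infinitely many scales are not summable.
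We avoid them by constructing a flux which is an exact supermartingale at all
such scales. It is modeled on the Riesz measure of $|f_1|$ (cf.\ \cite{EL}), and
it is homogeneous of degree $n-1$ in $Df$. The number of passages from small to
large values of $Df$ is controlled by Doob's upcrossing inequality, which is of
degree $1$. Since $n-1>1$, we obtain an inequality between level sets which
improves itself, as in Gehring's lemma \cite{Ge}.

Section \ref{sec2} contains the proofs of Theorems \ref{thm-1} and \ref{thm-2}
and of Corollary \ref{cor-1}. Proposition \ref{pro-1} is proved in Section
\ref{sec3}, and Theorem \ref{thm-3} in Section \ref{sec4}.

\section{Riesz conjugate functions theorem for the derivative of a quasiregular
mapping}\label{sec2}

In this section $n\geq3$ and $K\geq1$ are fixed, and $d=n-1$. The letters $C$
and $c$ denote positive constants which depend only on $n$ and $K$. We write
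points of $\R^n$ as $z=(x,t)\in\R^d\times\R$ and identify $\R^d$ with $\{t=0\}$.
Put
$$\Delta(x,r)=B(x,r)\cap\R^d,\qquad B^+(x,r)=B(x,r)\cap\{t>0\},$$
and abbreviate to $B_r$, $\Delta_r$, $B_r^+$ when the center is $0$.

Define the vector field $\A_f$ by
$\langle\A_f,\xi\rangle=\det(\xi,\nabla f_2,\dots,\nabla f_n)$. Then
$|\A_f|\leq|Df|^d$ and $\langle\A_f,\nabla f_1\rangle=J_f$. Moreover, $\A_f$ is
divergence free:
\begin{equation}\label{eq-div}
\int_\Omega\langle\A_f,\nabla\psi\rangle=0\quad\text{if }
f\in W^{1,n}(\Omega,\R^n)\text{ and }\psi\in W_0^{1,n}(\Omega).
\end{equation}

We need two groups of known results. The first goes back to Reshetnyak.

\begin{ThmD}{\rm(see \cite{BI,Re,Ri})}
\begin{enumerate}
\item[{\rm(1)}] A nonconstant quasiregular mapping $f$ is open and discrete,
$J_f>0$ a.e., and $|f(U)|\leq\int_UJ_f$ for every measurable set $U$.
\item[{\rm(2)}] If $f$ is $K$-quasiregular in $B(z,3r/2)$, then
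$$\Big(\fint_{B(z,r)}|Df|^n\Big)^{1/n}
\leq C\Big(\fint_{B(z,3r/2)}|Df|^{n/2}\Big)^{2/n}.$$
\item[{\rm(3)}] A sequence of $K$-quasiregular mappings $f^j$ which is bounded
in $W^{1,n}_{\rm loc}$ has a subsequence converging locally uniformly to a
$K$-quasiregular mapping $F$. Along this subsequence, $\A_{f^j}\to\A_F$ in the
sense of distributions.
\end{enumerate}
\end{ThmD}

The second is due to Iwaniec and to Iwaniec and Sbordone.

\begin{ThmE}{\rm(\cite{Iw,IS}; see also \cite{IM})}
There is $m=m(n,K)\in(n-1,n)$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] A mapping $F\in W^{1,m}_{\rm loc}(\Omega,\R^n)$ with
$|DF|^n\leq KJ_F$ a.e.\ agrees a.e.\ with a $K$-quasiregular mapping.
\item[{\rm(2)}] Every compactly supported $h\in W^{1,m}(\R^n,\R^n)$ satisfies
$$\int|Dh|^{m-n}J_h\leq\frac1{4K}\int|Dh|^m,$$
where the integrand on the left is $0$ when $Dh=0$.
\end{enumerate}
\end{ThmE}

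Fix this $m$ and put $s=md/n$, so that $1<s<d$. The trace space
$W^{1-1/m,m}(\R^d)$ contains $W^{1,s}(\R^d)$, by the Sobolev embedding theorem.
Hence every $u\in W^{1,s}(\Delta_{19})$ is the trace on $\Delta_{19}$ of a
function $w$ with
\begin{equation}\label{eq-ext}
\|w\|_{W^{1,m}(B_{19}^+)}\leq C\|u\|_{W^{1,s}(\Delta_{19})}.
\end{equation}

If $h\in W^{1,m}(B_r^+,\R^n)$ and $h_1^*=0$ on $\Delta_r$, we \emph{reflect} $h$
by setting
$$h(x,-t)=(-h_1,h_2,\dots,h_n)(x,t).$$
The extension belongs to $W^{1,m}(B_r,\R^n)$, and both $|Dh|$ and $J_h$ are even
in $t$.

\subsection{A compactness lemma}

\begin{Lem}\label{lem-cacc}
Let $f\in W^{1,n}(B_{19}^+,\R^n)$ be $K$-quasiregular, and suppose that
$u=f_1^*\in W^{1,s}(\Delta_{19})$. Then, for every $b\in\R^n$,
$$\|Df\|_{L^m(B_{10}^+)}\leq C\|f-b\|_{L^m(B_{19}^+)}
+C\|u-b_1\|_{W^{1,s}(\Delta_{19})}.$$
\end{Lem}

\begin{proof}
We may assume that $b=0$. Take $w$ as in \eqref{eq-ext}, and a nonnegative
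$\eta\in C_c^\infty(B_{19})$ with $\eta=1$ on $B_{10}$. Put $h=\eta(f-we_1)$.
Then $Dh=\eta Df+R$, where $\|R\|_{L^m(B_{19}^+)}$ is bounded by the right-hand
side of the desired inequality. The distortion inequality for $\eta Df$ and
Young's inequality give $|Dh|^n\leq2KJ_h+C|R|^n$. Consequently,
$$|Dh|^m\leq2K|Dh|^{m-n}J_h+C|R|^m.$$
Indeed, where $|R|\leq|Dh|$ we multiply by $|Dh|^{m-n}$, and elsewhere we use
$|J_h|\leq|Dh|^n$. Since $h_1^*=0$, we can reflect $h$ and apply Theorem E(2).
This gives $\|Dh\|_{L^m}\leq C\|R\|_{L^m}$. Finally, $Df=Dh-R$ on $B_{10}^+$.
\end{proof}

\begin{Lem}\label{lem-comp}
Let $f^j\in W^{1,n}(B_{19}^+,\R^n)$ be $K$-quasiregular, and let
$u^j=(f_1^j)^*$. Suppose that
$$\|Df^j\|_{L^m(B_{10}^+)}=1,\quad\sup_j\|Df^j\|_{L^m(B_{19}^+)}<\infty,\quad
\|\nabla u^j\|_{L^s(\Delta_{19})}\to0.$$
After adding constants to the $f^j$ and passing to a subsequence, we can find a
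nonconstant $K$-quasiregular mapping $F$ of $B_{19}$ such that:
\begin{enumerate}
\item[{\rm(1)}] $F_1$ is odd in $t$, and $F_2,\dots,F_n$ are even in $t$;
\item[{\rm(2)}] $f^j\to F$ locally uniformly in $B_{19}^+$, and $(f^j)^*\to F$
in $L^1(\Delta_{19})$;
\item[{\rm(3)}] $\A_{f^j}\to\A_F$ weakly in $L^{m/d}(B_{19}^+)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose the constants so that $u^j$ has mean zero on $\Delta_{19}$, and
$f_2^j,\dots,f_n^j$ have mean zero on $B_{19}^+$. Then $u^j\to0$ in
$W^{1,s}(\Delta_{19})$, and $(f^j)$ is bounded in $W^{1,m}(B_{19}^+)$. A
subsequence converges to some $F$ weakly in $W^{1,m}$ and strongly in $L^m$, and
the traces converge in $L^1$. Theorem D(2),(3) shows that the convergence is
locally uniform and that $F$ is $K$-quasiregular in $B_{19}^+$. It also gives
(3), because $\A_{f^j}$ is bounded in $L^{m/d}$ and $m/d>1$.

Since $F_1^*=0$, we can reflect $F$. The extension is $K$-quasiregular by
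Theorem E(1). If $F$ were a constant $b$, then $b_1=0$, and Lemma \ref{lem-cacc}
would give $\|Df^j\|_{L^m(B_{10}^+)}\to0$, a contradiction.
\end{proof}

\subsection{The flux supermartingale}
We localize by means of a random walk, which replaces dyadic cubes by smooth
weights. Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed in
$\Delta_1$, and let $\F_k$ be generated by $\xi_1,\dots,\xi_k$. Put
$$r_k=2^{-k},\qquad x_0=0,\qquad x_k=x_{k-1}+r_k\xi_k,\qquad
x_\infty=\lim_{k\to\infty}x_k.$$
The density $\varphi$ of $x_\infty$ is radial and supported in
$\overline{\Delta_1}$. It is smooth, because its Fourier transform is an
infinite product of factors which are bounded by $1$ and are $O(|\xi|^{-1})$.
Also $\varphi(0)=1/|\Delta_{1/2}|$, because $|x_\infty-x_1|<1/2$. Fix
$r_*\in(0,1/2)$ such that $\varphi\geq c$ on $\Delta_{r_*}$.

Let $\varphi_k(x)=r_k^{-d}\varphi(x/r_k)$. Then $\varphi_k(\cdot-x_k)$ is the
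conditional density of $x_\infty$ given $\F_k$, so
\begin{equation}\label{eq-refine}
\E[\varphi_{k+1}(x-x_{k+1})\mid\F_k]=\varphi_k(x-x_k).
\end{equation}

Now let $f\in W^{1,n}(B_{10}^+,\R^n)$ be a nonconstant $K$-quasiregular mapping
with $u=f_1^*\in W^{1,s}(\Delta_{10})$. Define
$$Z_k=\Big(\fint_{B^+(x_k,10r_k)}|Df|^m\Big)^{1/m},\qquad
G_k=\Big(\fint_{\Delta(x_k,10r_k)}|\nabla u|^s\Big)^{1/s},$$
and
$$X_k=D(\varphi_k*f^*)(x_k).$$
By \eqref{eq-refine}, $(X_k)$ is a matrix-valued martingale.

To define the flux, we first extend $u$ to a function $v$ whose gradient is
controlled \emph{pointwise} by $|Df|$ at the relevant scales. Let
$\bar u(x,t)=\fint_{\Delta(x,t)}u$, and let
$$\rho(z,y)=\inf\{\diam f(\Lambda):\Lambda\text{ is a path in }B_{10}^+
\text{ joining }z\text{ to }y\}.$$
Then $\rho$ is continuous and satisfies the triangle inequality. For $z=(x,t)$
with $|x|<2$ and $0<t<2$, we use a McShane type formula and set
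\begin{equation}\label{eq-v}
v(z)=\min_{|y-z|\leq t/2}\Big\{\bar u(y)+\frac{\rho(z,y)}{nK}\Big\}.
\end{equation}
The function $v$ is continuous, and
\begin{equation}\label{eq-vbd}
\min_{|y-z|\leq t/2}\bar u(y)\leq v(z)\leq\bar u(z).
\end{equation}
Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on
$[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put
$\Theta_k(x,t)=\varphi_k(x-x_k)\chi(t/r_k)$ and
$$Y_k=-\int_{\{t>0\}}\sgn(f_1-v)\,\langle\A_f,\nabla\Theta_k\rangle\,dz,$$
where $\sgn0=0$.

For each $k$, the variables $Z_k,G_k,X_k,Y_k$ are bounded functions of $x_k$.
For $k\geq1$ we have
\begin{equation}\label{eq-nest}
B^+(x_k,19r_k)\subset B^+(x_{k-1},10r_{k-1})\subset B_{10}^+.
\end{equation}
This inclusion, the Poincar\'e inequality for traces, and the bound
$|\nabla\Theta_k|\leq Cr_k^{-n}$ give, respectively,
\begin{equation}\label{eq-basic}
Z_{k+1}\leq4Z_k,\qquad|X_k|\leq CZ_k,\qquad|Y_k|\leq CZ_k^d\qquad(k\geq0).
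\end{equation}

The next lemma contains all the geometric input.

\begin{Lem}\label{lem-reg}
For every $M\geq1$ there are $\gamma(M)\in(0,1)$ and $N(M)\in\mathbb{N}$,
depending only on $n$, $K$ and $M$, with the following property. If $k\geq1$,
\begin{equation}\label{eq-regular}
Z_{k-1}\leq MZ_k\quad\text{and}\quad G_{k-1}\leq\gamma(M)Z_k,
\end{equation}
then
\begin{enumerate}
\item[{\rm(1)}] $\E[Y_{k+1}\mid\F_k]\leq Y_k$;
\item[{\rm(2)}] $Y_k\geq\gamma(M)Z_k^d$;
\item[{\rm(3)}] $\E\big[|X_{k+N(M)}|\bigm|\F_k\big]\geq\gamma(M)Z_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose not. Then for each $j\geq2$ there are a mapping $f^j$, a time $k$ and
positions $x_{k-1},x_k$ such that, with $\gamma(M)=1/j$ and $N(M)=j$, condition
\eqref{eq-regular} holds but one of (1)--(3) fails. Our constructions commute
with translations and dilations of $\R^d\times(0,\infty)$, and with the changes
$f\mapsto af+b$, $a>0$. So we may rescale to have $x_k=0$, $r_k=1$ and
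$\|Df^j\|_{L^m(B_{10}^+)}=1$. Then $Z_k=|B_{10}^+|^{-1/m}$ and
$\Theta_k=\Theta$, where $\Theta(x,t)=\varphi(x)\chi(t)$.

By \eqref{eq-nest} and \eqref{eq-regular}, Lemma \ref{lem-comp} applies. Let $F$
be the limit mapping. Since $u^j\to0$ in $L^1(\Delta_{19})$, we have
$\bar u^j\to0$ locally uniformly in $\{|x|<4,\ 0<t<4\}$. We show that (1)--(3)
hold for all large $j$, which is a contradiction. For $\eta>0$, put
$T_\eta(a)=\max\{-1,\min\{1,a/\eta\}\}$.

\smallskip\noindent\emph{Proof of {\rm(1)}.}
Let $W=\{|x|<2,\ 1/8<t<2\}$. There is $\delta>0$ such that, for large $j$,
\begin{equation}\label{eq-rho}
\rho^j(z,y)\geq\delta\quad\text{whenever }z=(x,t)\in W\text{ and }|y-z|\geq t/4.
\end{equation}
Otherwise, by taking subpaths, we would find paths of diameter at least $1/32$
in a fixed compact subset of $B_{19}^+$ whose images under $f^j$ have diameters
tending to zero. A Hausdorff limit of these paths would be a nondegenerate
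continuum on which $F$ is constant. This contradicts Theorem D(1).

By \eqref{eq-vbd}, \eqref{eq-rho} and the convergence of $\bar u^j$, for large
$j$ and all $z\in W$, every minimizer $y$ in \eqref{eq-v} satisfies $|y-z|<t/4$.
Fix such a $j$ and drop it from the notation. If $z'\in W$ and $|z'-z|<1/100$,
this $y$ is admissible in the definition of $v(z')$. By symmetry in $z$ and
$z'$,
$$|v(z)-v(z')|\leq\frac{\rho(z,z')}{nK}\leq\frac{\diam f([z,z'])}{nK}.$$
Thus $v$ is absolutely continuous on almost all lines parallel to the axes, and
each partial derivative of $v$ is bounded by $|Df|/(nK)$. In particular,
$v\in W^{1,n}(W)$ and $|\nabla v|\leq|Df|/K$. Hence $V=f_1-v$ satisfies
$$\langle\A_f,\nabla V\rangle\geq J_f-K^{-1}|Df|^n\geq0\quad\text{a.e. in }W.$$
By \eqref{eq-refine}, the function
$$\omega=\Theta_k-\E[\Theta_{k+1}\mid\F_k]=\varphi(x)\big(\chi(t)-\chi(2t)\big)$$
is nonnegative and has compact support in $W$. Applying \eqref{eq-div} with
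$\psi=\omega T_\eta(V)$, we get
$$-\int T_\eta(V)\langle\A_f,\nabla\omega\rangle
=\frac1\eta\int_{\{|V|<\eta\}}\omega\,\langle\A_f,\nabla V\rangle\geq0.$$
As $\eta\to0$, the left-hand side tends to $Y_k-\E[Y_{k+1}\mid\F_k]$. This
proves (1).

\smallskip\noindent\emph{Proof of {\rm(2)}.}
By \eqref{eq-vbd}, $v^j\to0$ pointwise. Since $J_F>0$ a.e., we have $F_1\neq0$
a.e. Hence $\sgn(f_1^j-v^j)\to\sgn F_1$ a.e.\ on the support of $\Theta$, and
therefore in every $L^p$ with $p<\infty$. By Lemma \ref{lem-comp}(3), the values
$Y_k$ converge to
$$Y=-\int_{B_2^+}\sgn(F_1)\langle\A_F,\nabla\Theta\rangle.$$
It suffices to show that $Y>0$. As $F_1=0$ on $\Delta_{19}$, we have
$\Theta T_\eta(F_1)\in W_0^{1,n}(B_2^+)$. Thus \eqref{eq-div} and the symmetry of
$F$ give
$$Y=\lim_{\eta\to0}\frac1\eta\int_{B_2^+\cap\{|F_1|<\eta\}}\Theta J_F
\geq\limsup_{\eta\to0}\frac c\eta\int_{B_{r_*}\cap\{|F_1|<\eta\}}J_F.$$
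Since $F$ is open, $F(B_{r_*})$ contains a ball $B(F(0),\varrho)$, whose center
lies on the hyperplane $\{y_1=0\}$. By Theorem D(1), the last integral is at
least $c\eta\varrho^d$ for small $\eta$. Hence $Y>0$.

\smallskip\noindent\emph{Proof of {\rm(3)}.}
Let $\nu_N$ be the law of $r_1\xi_1+\dots+r_N\xi_N$. For $N\geq1$, its support
contains $\Delta_{1/2}$. In the rescaled coordinates,
$$\E\big[|X_{k+N}|\bigm|\F_k\big]=\int|D(\varphi_N*(f^j)^*)|\,d\nu_N.$$
This is nondecreasing in $N$, because $(X_k)$ is a martingale. For fixed $N$, it
tends to $\int|D(\varphi_N*F^*)|\,d\nu_N$ as $j\to\infty$. If this limit were
zero for all $N$, then every $\varphi_N*F^*$, and hence $F$, would be constant
on $\Delta_{1/2}$. This is impossible, since $F$ is discrete. So the values for
$N=j$ are bounded below by a positive number for large $j$, and (3) follows.
\end{proof}

\subsection{A maximal inequality}
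The following lemma uses only \eqref{eq-basic}, Lemma \ref{lem-reg} and the fact
that $d\geq2$. In this subsection, $\|\cdot\|_q$ is the norm with respect to the
probability measure.

\begin{Lem}\label{lem-max}
There is $\varepsilon_0=\varepsilon_0(n,K)\in(0,1/2]$ such that, for
$|q-d|\leq\varepsilon_0$,
$$\big\|\sup_kZ_k\big\|_q\leq C\Big(Z_0+\big\|\sup_kG_k\big\|_q\Big).$$
\end{Lem}

\begin{proof}
Let $3/2\leq q\leq n$, and fix an integer $L\geq1$. Put
$$\Zm=\max_{k\leq L}Z_k,\qquad H=Z_0+\sup_kG_k,\qquad
S_k=\E\big[|X_{k+N(1)}|\bigm|\F_k\big].$$
The variable $\Zm$ is bounded, and $(S_k)$ is a nonnegative submartingale. By
\eqref{eq-basic} and Lemma \ref{lem-reg}(3), there is $C_0=C_0(n,K)\geq1$ such
that $S_k\leq C_0Z_k$ for all $k$, and
\begin{equation}\label{eq-S}
Z_k\leq C_0S_k\quad\text{if }k\geq1,\ Z_{k-1}\leq Z_k\text{ and }
G_{k-1}\leq Z_k/C_0.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{Reduction to the last time.}
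Consider a time $k\leq L$ with $Z_k=\Zm$. Either $k=0$, or $Z_k<C_0G_{k-1}$, or
\eqref{eq-S} applies. Hence $\Zm\leq C_0(H+\max_{k\leq L}S_k)$. Doob's maximal
inequality gives
\begin{equation}\label{eq-step1}
\|\Zm\|_q\leq C_0\|H\|_q+3C_0^2\|Z_L\|_q.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{An estimate at each level.}
Let $A>1$, and put
$$\theta=\frac1{2C_0^2},\qquad
\gamma_A=\min\{\theta\gamma(A/\theta),\,1/C_0\}.$$
For $\lambda>0$, consider the event
$$\Omega_\lambda=\{Z_L>\lambda,\ \Zm\leq A\lambda,\ H\leq\gamma_A\lambda\}.$$
We claim that $Y_L\geq0$ on $\Omega_\lambda$ and that
\begin{equation}\label{eq-level}
\E[Y_L;\Omega_\lambda]\leq C\lambda^{d-1}\,\E[\Zm;\Zm>\theta\lambda],
\end{equation}
where $C$ does not depend on $A$, $\lambda$ or $L$.

If $\lambda<Z_0$, then $\Omega_\lambda$ is empty. So let $\lambda\geq Z_0$.
Define stopping times by
$$\tau=\min\big\{L,\ \inf\{k:Z_k>A\lambda\text{ or }G_k>\gamma_A\lambda\}\big\},$$
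$\beta_0=0$ and, for $i\geq1$,
$$\alpha_i=\inf\{k>\beta_{i-1}:Z_k>\lambda\},\qquad
\beta_i=\inf\{k>\alpha_i:Z_k\leq\theta\lambda\}.$$
Let $\nu$ be the number of indices $i\geq1$ with $\alpha_i\leq\tau$. Let $O$ be
the event that $\alpha_i\leq\tau<\beta_i$ for some $i$.

Suppose that $\alpha_i\leq k<\beta_i$ and $k\leq\tau$. Then
$Z_k>\theta\lambda$, $Z_{k-1}\leq A\lambda$ and $G_{k-1}\leq\gamma_A\lambda$, so
\eqref{eq-regular} holds with $M=A/\theta$. Lemma \ref{lem-reg}(2) shows that
$Y_\tau\geq0$ on $O$. The event that $k<\tau$ and $\alpha_i\leq k<\beta_i$ for
some $i$ belongs to $\F_k$. Summing Lemma \ref{lem-reg}(1) over these events, we
obtain
$$\E\sum_{i=1}^{\nu}\big(Y_{\min\{\beta_i,\tau\}}-Y_{\alpha_i}\big)\leq0.$$
We have $Z_{\alpha_i}\leq4Z_{\alpha_i-1}\leq4\lambda$ and
$Z_{\beta_i}\leq\lambda$. Therefore \eqref{eq-basic} gives
\begin{equation}\label{eq-flux}
\E[Y_\tau;O]\leq C\lambda^d\,\E\nu.
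\end{equation}

To estimate $\E\nu$, put $a=C_0\theta\lambda=\lambda/(2C_0)$. Then
$S_{\beta_i}\leq a$, while \eqref{eq-S} shows that $S_{\alpha_i}>2a$ for
$i\leq\nu$. Hence $S_0,\dots,S_L$ makes at least $\nu-1$ upcrossings of
$[a,2a]$. Also, $\nu=0$ unless $\Zm>\lambda$. By Doob's upcrossing inequality
and $S_L\leq C_0\Zm$,
$$\E\nu\leq\mathbb{P}(\Zm>\lambda)+\frac{\E(S_L-a)_+}{a}
\leq\frac C\lambda\,\E[\Zm;\Zm>\theta\lambda].$$
On $\Omega_\lambda$ we have $\tau=L$, and $O$ occurs. So the claim follows from
\eqref{eq-flux}.

\smallskip\noindent\textbf{Step 3.} \emph{Integration over the levels.}
Let $M=12C_0^2$ and $A>M$, and put $\gamma'=\min\{\gamma(M),\gamma_A/A\}$.
Consider the event
$$\Omega'=\{\Zm\leq MZ_L,\ H\leq\gamma'Z_L\}.$$
On $\Omega'$, Lemma \ref{lem-reg}(2) gives $Y_L\geq\gamma(M)Z_L^d$. Moreover,
each outcome in $\Omega'$ belongs to $\Omega_\lambda$ for all
$\lambda\in(MZ_L/A,Z_L)$. Assume that $|q-d|\log(A/M)\leq1$. Then
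$$\int_{MZ_L/A}^{Z_L}\lambda^{q-d-1}\,d\lambda\geq e^{-1}\log(A/M)\,Z_L^{q-d}.$$
Multiply \eqref{eq-level} by $\lambda^{q-d-1}$ and integrate over $\lambda>0$.
Since $3/2\leq q\leq n$, we get
$$\gamma(M)\log(A/M)\,\E[Z_L^q;\Omega']
\leq C\,\E\Big[\Zm\int_0^{\Zm/\theta}\lambda^{q-2}\,d\lambda\Big]
\leq C_1\E\Zm^q,$$
with $C_1=C_1(n,K)$. Now fix $A$ so large that
$\gamma(M)\log(A/M)\geq C_1M^n$, and let
$\varepsilon_0=\min\{1/2,1/\log(A/M)\}$. Outside $\Omega'$ we have
$Z_L\leq\Zm/M+H/\gamma'$. Thus, for $|q-d|\leq\varepsilon_0$,
$$\|Z_L\|_q\leq\frac2M\|\Zm\|_q+\frac1{\gamma'}\|H\|_q.$$
Inserting this into \eqref{eq-step1} gives
$\|\Zm\|_q\leq\frac12\|\Zm\|_q+C\|H\|_q$. Hence $\|\Zm\|_q\leq C\|H\|_q$, and
the lemma follows by letting $L\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-2}}
Put $\varepsilon=\min\{\varepsilon_0,(d-s)/2\}$, and let
$|q-d|\leq\varepsilon$. We may assume that $f$ is nonconstant.

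\smallskip\noindent\textbf{Step 1.} \emph{The local estimate.}
Let $g\in W^{1,n}(B_{10}^+,\R^n)$ be nonconstant and $K$-quasiregular, with
$u=g_1^*\in W^{1,q}(\Delta_{10})$. Define $Z_k$ and $G_k$ for $g$, and set
$$\mathcal{M}g(x)=\sup_{0<r\leq1}\Big(\fint_{B^+(x,r)}|Dg|^m\Big)^{1/m},
\qquad|x|\leq1.$$
Since $|x_\infty-x_k|\leq r_k$, we have $\mathcal{M}g(x_\infty)\leq C\sup_kZ_k$.
Likewise, $\sup_kG_k^s$ is at most $C$ times the Hardy--Littlewood maximal
function of $|\nabla u|^s\mathbf{1}_{\Delta_{10}}$ at $x_\infty$. The density of
$x_\infty$ is bounded, and it is bounded below on $\Delta_{r_*}$. Lemma
\ref{lem-max} and the maximal theorem in $L^{q/s}$ therefore give
\begin{equation}\label{eq-local}
\|\mathcal{M}g\|_{L^q(\Delta_{r_*})}
\leq C\big(\|Dg\|_{L^m(B_{10}^+)}+\|\nabla u\|_{L^q(\Delta_{10})}\big).
\end{equation}
The Poincar\'e inequality for traces gives
$|D(\varphi_k*g^*)|\leq C\mathcal{M}g$ on $\Delta_{r_*}$ for all $k$. As $q>1$,
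it follows that $g^*\in W^{1,q}(\Delta_{r_*},\R^n)$, and that
$\|Dg^*\|_{L^q(\Delta_{r_*})}$ is also bounded by the right-hand side of
\eqref{eq-local}.

\smallskip\noindent\textbf{Step 2.} \emph{Passage to the ball.}
Choose finitely many sense-preserving M\"obius mappings $\Phi_l$ of $\{t>0\}$
onto $\Bn$ such that the sets $\Phi_l(B_{10}^+)$ cover $\Bn$ and the sets
$\Phi_l(\Delta_{r_*})$ cover $\Sn$. Each $\Phi_l$ is bi-Lipschitz on $B_{19}^+$,
and $f\circ\Phi_l$ is $K$-quasiregular. If $\zeta=\Phi_l(x)$ with
$x\in\Delta_{r_*}$, then Theorem D(2) gives
$$\mathcal{N}f(\zeta)\leq C\sup_{r>0}
\Big(\fint_{\Bn\cap B(\zeta,r)}|Df|^m\Big)^{1/m}
\leq C\big(\mathcal{M}(f\circ\Phi_l)(x)+\|Df\|_{L^m(\Bn)}\big).$$
By Step 1, $f^*\in W^{1,q}(\Sn,\R^n)$ and
$$\|\mathcal{N}f\|_{L^q}+\|\nabla_Tf^*\|_{L^q}
\leq C\big(\|Df\|_{L^m(\Bn)}+\|\nabla_Tf_1^*\|_{L^q}\big).$$

\smallskip\noindent\textbf{Step 3.} \emph{Removal of the lower order term.}
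As $q>s$, it remains to prove that
\begin{equation}\label{eq-global}
\|Df\|_{L^m(\Bn)}\leq C\|\nabla_Tf_1^*\|_{L^s(\Sn)}.
\end{equation}
If this fails, there are $K$-quasiregular $f^j\in W^{1,n}(\Bn,\R^n)$ with
$\|Df^j\|_{L^m}=1$ and, after adding constants, $(f_1^j)^*\to0$ in
$W^{1,s}(\Sn)$. As in Lemma \ref{lem-comp}, we may assume that $f^j$ converges
weakly in $W^{1,m}(\Bn)$ and strongly in $L^m(\Bn)$ to a $K$-quasiregular
mapping $F$ with $F_1^*=0$. Lemma \ref{lem-cacc}, applied to each
$f^j\circ\Phi_l$, shows that $F$ is nonconstant. By reflection and Theorem E(1),
each $F\circ\Phi_l$ belongs to $W^{1,n}(B_{10}^+,\R^n)$. Hence
$F\in W^{1,n}(\Bn,\R^n)$ and $F_1\in W_0^{1,n}(\Bn)$. Now \eqref{eq-div} gives
$$\int_{\Bn}J_F=\int_{\Bn}\langle\A_F,\nabla F_1\rangle=0,$$
so $F$ is constant. This contradiction proves \eqref{eq-global}. \qed

\subsection*{Proof of Theorem \ref{thm-1}}
For $0<r<1$, the mapping $f_r(x)=f(rx)$ is $K$-quasiregular and belongs to
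$W^{1,n}(\Bn,\R^n)$. For a.e.\ $r$, its restriction to $\Sn$ belongs to
$W^{1,n}(\Sn,\R^n)$, the derivative of this restriction is the tangential part
of $Df_r$, and \eqref{eq-dist} holds $\sigma$-a.e. In particular,
$|Df_r|\leq K|\nabla_Tf_r|$ a.e.\ on $\Sn$. Since $q\leq n$, Theorem \ref{thm-2}
applies to $f_r$ and gives \eqref{eq-main}. \qed

\subsection*{Proof of Corollary \ref{cor-1}}
We have $u\in W^{1,d}(\Sn)\subset W^{1-1/n,n}(\Sn)$. So the Poisson integral $w$
of $u$ belongs to $W^{1,n}(\Bn)\cap C(\overline{\Bn})$. For $\delta>0$, the set
$U_\delta=\{|f_1-w|>\delta\}$ is relatively compact in $\Bn$. Apply
\eqref{eq-div} in a smaller ball, with $\psi=\sgn(f_1-w)(|f_1-w|-\delta)_+$. We
obtain
$$\frac1K\int_{U_\delta}|Df|^n\leq\int_{U_\delta}J_f
=\int_{U_\delta}\langle\A_f,\nabla w\rangle\leq\int_{U_\delta}|Df|^d|\nabla w|,$$
whence $\|Df\|_{L^n(U_\delta)}\leq K\|\nabla w\|_{L^n(\Bn)}$. Almost everywhere
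on $\{f_1=w\}$, we have $|Df|\leq K|\nabla f_1|=K|\nabla w|$. Letting
$\delta\to0$, we see that $f\in W^{1,n}(\Bn,\R^n)$.

Theorem \ref{thm-2} with exponent $d$ now gives the first assertion. If $q>d$,
it also gives $f^*\in W^{1,q'}(\Sn,\R^n)$ with $q'=\min\{q,d+\varepsilon\}>d$.
The continuous representative of such a mapping is H\"older continuous and
satisfies the area formula \cite{MM}. The remaining assertions follow. \qed

\section{Sharpness of the exponent and of the dimension}\label{sec3}

The examples for $n\geq3$ are radial stretchings with a singularity on the
sphere. Those for $n=2$ come from the singular boundary correspondences of
\cite{BA}.

\subsection*{Proof of Proposition \ref{pro-1}}
(1) Put $a=1-(n-1)/q$, so that $a<1$ and $a\neq0$. Let
$$f(x)=y|y|^{a-1},\qquad y=x+e_1.$$
If $a<0$, change the sign of the last coordinate of $f$. The singular values of
$Df$ are $|a||y|^{a-1}$ and $|y|^{a-1}$, the latter with multiplicity $n-1$. So
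$f$ is quasiconformal in $\Bn$. If $q\geq(n-1)/2$, then $|a|\leq1$, and its
dilatation is $1/|a|=q/|q-n+1|$.

Let $|x|=r=1-\delta$ with $0<\delta<1/2$. On this sphere, $|y|\geq\delta$ and
$2y_1=|y|^2+1-r^2$. Hence
$$2f_1=|y|^{a+1}+(1-r^2)|y|^{a-1},\qquad
|\nabla_Tf_1|\leq C(a)\big(|y|^a+\delta|y|^{a-2}\big).$$
Since $q(a-1)=1-n$, it follows that
$$M_q^q(r,\nabla_Tf_1)\leq C(n,q)\int_{\Sn}
\big(|y|^{q+1-n}+\delta^q|y|^{1-n-q}\big)\,d\sigma\leq C'(n,q),$$
where $y=r\zeta+e_1$ in the integral. On the other hand,
$M_q^q(r,Df)\geq\int_{\Sn}|y|^{1-n}\,d\sigma$, which tends to infinity as
$r\to1$. Thus \eqref{eq-main} fails.

(2) Let $\psi$ be a $K$-quasiconformal self-mapping of $\D$ with purely singular
boundary values \cite{BA}, and let $\mu$ be its complex dilatation. Put
$U=\D\cap B(1,1/10)$ and $I=\overline U\cap\partial\D$. Let $\phi$ and $\phi_j$
be the quasiconformal self-mappings of $\D$ which fix $0$ and $1$ and have
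complex dilatations $\mu\mathbf{1}_U$ and
$\mu\mathbf{1}_{U\cap\{|z|<1-1/j\}}$, respectively.

The mapping $\phi\circ\psi^{-1}$ is conformal in $\psi(U)$. By Schwarz
reflection, the boundary values of $\phi$ are therefore singular near $1$. Each
$\phi_j$ extends conformally across $\partial\D$. We have $\phi_j\to\phi$
uniformly on $\overline\D$ and, again by reflection, in $C^1$ on compact subsets
of $\partial\D\setminus I$.

Take a smooth Jordan domain whose boundary contains a segment of the imaginary
axis. Let $g$ map $\D$ conformally onto it. After composing with an automorphism
of $\D$, we may assume that ${\rm Re}\,g=0$ on a neighborhood of $\phi(I)$ in
$\partial\D$. The mappings $f^j=g\circ\phi_j$ are $K$-quasiconformal and smooth
near $\partial\D$, up to the boundary. Their real parts are bounded in
$C^1(\partial\D)$. If \eqref{eq-main} held, then, letting $r\to1$, we would find
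that $(f^j)$ is bounded in $W^{1,q}(\partial\D)$. As $q>1$, the limit
$g\circ\phi$ would be absolutely continuous on $\partial\D$, and so would
$\phi$. This is a contradiction. \qed

\section{Riesz conjugate functions theorem with two coordinate
functions}\label{sec4}

We now prove Theorem \ref{thm-3}, keeping the notation of Section \ref{sec2}.
Both parts rest on the same topological fact.

\begin{Lem}\label{lem-dim}
Let $F$ be a nonconstant quasiregular mapping of $B_r$. Then $F(\Delta_r)$ is
not contained in a plane or a sphere of dimension $n-2$.
\end{Lem}

\begin{proof}
On the compact $(n-1)$-dimensional set $\overline{\Delta_{r/2}}$, the mapping
$F$ has finite fibers. Such a mapping cannot lower the topological dimension
\cite[Theorem VI 7]{HW}.
\end{proof}

For a quasiconformal mapping $f$ of $\Bn$, put
$\delta_f(x)=\dist(f(x),\partial f(\Bn))$. This quantity is comparable to
$1-|x|$ times the averaged derivative of $f$ at $x$, so the following is
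contained in the work of Astala and Koskela.

\begin{ThmF}{\rm(\cite[Section 2 and Theorem 5.1]{AK})}
A quasiconformal mapping $f$ of $\Bn$ has finite non-tangential limits $f^*$
a.e.\ on $\Sn$. For $0<p<\infty$, we have $f\in\Hp$ if and only if the function
$\zeta\mapsto\sup_{x\in\Gamma(\zeta)}\delta_f(x)$ belongs to $L^p(\Sn)$.
\end{ThmF}

Write $Py=(y_1,y_2)$ for $y\in\R^n$.

\begin{Lem}\label{lem-two}
Let $\kappa>0$. For every $K$-quasiconformal mapping $g$ of $\Bn$ and every
hemisphere $\Sigma\subset\Sn$,
$$\delta_g(0)^\kappa\leq C(n,K,\kappa)\int_\Sigma|Pg^*|^\kappa\,d\sigma.$$
\end{Lem}

\begin{proof}
Suppose not. After rotating, translating and scaling, and passing to a
subsequence, we find a fixed hemisphere $\Sigma$, points $b^j\in\R^2$ and
$K$-quasiconformal mappings $g^j$ such that
$$g^j(0)=0,\qquad\delta_{g^j}(0)=1,\qquad
P(g^j)^*-b^j\to0\ \text{ a.e. on }\Sigma.$$
By the standard distortion and compactness theorems (see \cite{Va} and
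\cite[Section 2]{AK}), we may assume that $g^j$ converges locally uniformly to a
$K$-quasiconformal mapping $g$, and that $|g^j|\geq c$ on
$\Omega=\{1/2<|x|<1\}$.

Let $\iota$ be a sense-preserving M\"obius mapping which interchanges $0$ and
$\infty$. The mappings $h^j=\iota\circ g^j$ are $K$-quasiconformal and uniformly
bounded on $\Omega$. Hence
$$\int_\Omega|Dh^j|^n\leq K|h^j(\Omega)|\leq C.$$
Thus $h^j\to h=\iota\circ g$ weakly in $W^{1,n}(\Omega,\R^n)$. Along a
subsequence, the traces on $\Sn$ converge a.e., and they agree a.e.\ with the
radial limits. Therefore $(g^j)^*\to g^*$ a.e. Since $g^*$ is finite a.e., the
points $b^j$ converge to some $b$, and $Pg^*=b$ a.e.\ on $\Sigma$.

It follows that, a.e.\ on $\Sigma$, the trace of $h$ lies in a fixed plane or
sphere $\Pi$ of dimension $n-2$. After a Euclidean motion in the target, we may
assume that $\Pi\subset\{y_1=0\}$. Flatten $\Sigma$ near its center by a
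M\"obius mapping, and reflect. By Theorem E(1), we obtain a nonconstant
quasiregular mapping of a ball $B_r$ which maps $\Delta_r$ into $\Pi$. This
contradicts Lemma \ref{lem-dim}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-3}}
(1) Let $g\in W^{1,n}(B_{10}^+,\R^n)$ be nonconstant and $K$-quasiregular, with
$Pg^*\in W^{1,q}(\Delta_{10},\R^2)$. Define $Z_k$ for $g$, and put
$$\widetilde G_k=\Big(\fint_{\Delta(x_k,10r_k)}|D(Pg^*)|^s\Big)^{1/s}.$$
We claim that $Z_k\leq C\widetilde G_{k-1}$ whenever $k\geq1$ and
$Z_{k-1}\leq Z_k$. If not, rescale a sequence of counterexamples as in Lemma
\ref{lem-reg}. Lemma \ref{lem-comp} then produces a nonconstant quasiregular
mapping $F$ of $B_{19}$ with $F_1$ and $F_2$ constant on $\Delta_{19}$. This
contradicts Lemma \ref{lem-dim}.

Applying the claim at a time when $\max_{k\leq L}Z_k$ is attained, and letting
$L\to\infty$, we get the pointwise bound
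$$\sup_kZ_k\leq Z_0+C\sup_k\widetilde G_k.$$
Use this in place of Lemma \ref{lem-max} in the proof of Theorem \ref{thm-2}.
The maximal operator is bounded on $L^{q/s}$ uniformly for $d\leq q\leq\infty$.
So that proof, together with \eqref{eq-global}, gives (1).

(2) For $x\in\Bn$, let $\Psi_x$ be the hyperbolic translation of $\Bn$ with
$\Psi_x(0)=x$. For $\zeta\in\Sn$,
$$|\Psi_x'(\zeta)|=\frac{1-|x|^2}{|\zeta+x|^2},\qquad
|\Psi_x(\zeta)-x|=\frac{1-|x|^2}{|\zeta+x|}.$$
Choose a hemisphere $\Sigma$ on which $\langle\zeta,x\rangle\geq0$. There
$1\leq|\zeta+x|\leq2$. Lemma \ref{lem-two}, applied to $g=f\circ\Psi_x$ with
$\kappa=p/2$, gives
$$\delta_f(x)^{p/2}\leq\frac{C(n,K,p)}{(1-|x|)^{n-1}}
\int_{\Sn\cap B(x,3(1-|x|))}|Pf^*|^{p/2}\,d\sigma.$$
Hence $\sup_{x\in\Gamma(\zeta)}\delta_f(x)^{p/2}$ is bounded by a constant times
the Hardy--Littlewood maximal function of $|Pf^*|^{p/2}$ at $\zeta$. If
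$f_1,f_2\in\Hp$, then $|Pf^*|^{p/2}\in L^2(\Sn)$ by Fatou's lemma. The maximal
theorem and Theorem F now show that $f\in\Hp$. \qed

\end{document}
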